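# Limit results for distributed estimation of common subspaces with a small gap and arbitrarily many matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ noisy low-rank matrices whose column spaces contain a common subspace $U_c$. Zheng and Tang gave a deterministic row-wise expansion for the estimator of $U_c$ that averages the estimated projections. Their expansion needs the local errors to be smaller than the eigengap $\theta$ of the average projection. For networks of degree $n\rho$, it gives normal approximations when $\theta\asymp1$, $n\rho\gtrsim\log n$ and $m\log^2m=o(n\rho)$. We prove an expansion that tolerates local errors of order $\sqrt\theta$, which is optimal, and whose remainder depends on the averaged error. We then replace each local projection by a determinantal statistic whose expectation annihilates $U_c$ exactly. The resulting one-round estimator has error of order $(mn\rho)^{-1/2}$ and asymptotically normal rows whenever $\theta\min\{m,n\rho\}\to\infty$, with no upper bound on $m$. In the Gaussian JIVE model, the construction shows that the non-diminishing error observed by Yang and Ma is not an information-theoretic barrier.

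## 1 Introduction

When related data matrices are stored at different sites, their shared structure is often estimated by computing a subspace at each site and combining the results. This is done in distributed PCA (Fan et al., 2019), in multiple network inference (Arroyo et al., 2021) and in integrative data analysis (Lock et al., 2013; Feng et al., 2018).

In these problems matrix $i\in[m]$ has an $n\times d_i$ orthonormal basis $U^{(i)}=[U_c\mid U_s^{(i)}]$, where $U_c$ has $d_0\ge1$ columns. Site $i$ supplies an orthonormal estimate $\hat U^{(i)}$. Let $\Pi_i,\hat\Pi_i,\Pi_c$ be the projections onto $U^{(i)},\hat U^{(i)},U_c$. The usual estimator $\hat U_c$ consists of the $d_0$ leading eigenvectors of $\operatorname{av}(\hat\Pi_i)$, where $\operatorname{av}$ is the average over $i$. Then $\hat U_s^{(i)}$ consists of the $d_i-d_0$ leading left singular vectors of $(I-\hat U_c\hat U_c^\top)\hat U^{(i)}$. The separation between common and individual directions is measured by
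$$\theta=1-\|\Pi_s\|,\qquad \Pi_s=\operatorname{av}\big(U_s^{(i)}U_s^{(i)\top}\big).$$

Theorem 1 of Zheng and Tang (2022) describes these estimators row by row. Suppose $\hat U^{(i)}W^{(i)}-U^{(i)}=\mathbf T_0^{(i)}+\mathbf T_1^{(i)}$ with $W^{(i)}$ orthogonal. For $a=0,1$ put
$$\epsilon_a=\max_i\|\mathbf T_a^{(i)}\|,\quad \zeta_a=\max_i\|\mathbf T_a^{(i)}\|_{2\to\infty},\quad \zeta_U=\max_i\|U^{(i)}\|_{2\to\infty},\quad \epsilon_\star=\max_{i,j}\|U^{(i)\top}\mathbf T_0^{(j)}\|.$$
If $\epsilon_0+\epsilon_1$ is at most a small multiple of $\theta$, they show that
$$\hat U_cW-U_c=\operatorname{av}\big(\mathbf T_0^{(i)}U^{(i)\top}U_c\big)+Q,\qquad \hat U_s^{(i)}W-U_s^{(i)}=\mathbf T_0^{(i)}U^{(i)\top}U_s^{(i)}+Q^{(i)}. \tag{1.1}$$
Here and below, $W$ is the orthogonal Procrustes alignment for the pair being compared. The remainders have norm $O(\epsilon_\star+\epsilon_0^2+\epsilon_1)$ and obey a corresponding $2\to\infty$ bound, with $\theta$ treated as a constant.

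This result does not describe nearly aligned individual subspaces, for which $\theta$ is small. Its remainder also does not decrease with $m$, so it eventually exceeds the leading term. Our first theorem addresses both points. Write
$$\bar\Pi=\Pi_c+\Pi_s,\qquad L=I-\bar\Pi,\qquad J=(L+\theta\Pi_c)^{-1/2}.$$

**Theorem 1.** *Let $\theta>0$, $\Delta_i=\hat\Pi_i-\Pi_i$ and $\Delta=\operatorname{av}(\Delta_i)$. Define*
$$\epsilon=\|\operatorname{av}(\Delta_i^2)\|^{1/2},\qquad \eta=\|J\Delta J\|,\qquad\beta=\|J\Delta JU_c\|.$$
*Then*
$$\beta\le\eta\le\min\big\{\|\Delta\|/\theta,\ 2\epsilon/\sqrt\theta+\epsilon^2/\theta\big\}. \tag{1.2}$$
*Suppose $\eta\le1/8$, as is the case when $\epsilon\le\sqrt\theta/20$. Then $\hat U_cW-U_c=L^\dagger\Delta U_c+Q_c$, where for every $k\in[n]$*
$$\|Q_c\|\lesssim\eta\beta,\qquad \|e_k^\top Q_c\|\lesssim\beta\big(\eta\|e_k^\top\bar\Pi\|+\|e_k^\top\Delta\|\big).$$
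*For every $i$ with $\|\Delta_i\|\le1/4$,*
$$\hat U_s^{(i)}W-U_s^{(i)}=\Delta_iU_s^{(i)}-U_c(L^\dagger\Delta U_c)^\top U_s^{(i)}+Q_s^{(i)},$$
*where*
$$\|Q_s^{(i)}\|\lesssim\|\Delta_i\|^2+\eta\beta,\qquad \|e_k^\top Q_s^{(i)}\|\lesssim\|e_k^\top U^{(i)}\|\big(\|\Delta_i\|^2+\eta\beta\big)+\|e_k^\top\Delta_i\|\big(\|\Delta_i\|+\beta\big).$$
*All implied constants are absolute.*

**Corollary 1.** *If $\epsilon_0+\epsilon_1\le\sqrt\theta/20$, then both remainders in (1.1) satisfy, with absolute constants,*
$$\|Q\|\lesssim r:=\frac{\epsilon_\star+\epsilon_0^2}{\theta}+\frac{\epsilon_1}{\sqrt\theta},\qquad \|Q\|_{2\to\infty}\lesssim\zeta_Ur+\frac{\zeta_0(\epsilon_0+\epsilon_1)}{\sqrt\theta}+\zeta_1.$$

For $\theta\asymp1$ this is the theorem of Zheng and Tang, up to the numerical constant in the hypothesis. For small $\theta$ it raises the admissible error from order $\theta$ to order $\sqrt\theta$.

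**Remark 1.** The threshold $\sqrt\theta$ and the remainder $\epsilon^2/\theta$ are both sharp. Take $n=3$, $m=2$, $\theta\le1/2$, $U_c=e_1$ and $U_s^{(i)}=\sqrt{1-\theta}\,e_2\pm\sqrt\theta\,e_3$. Obtain $\hat U^{(i)}$ by rotating $U^{(i)}$ about $e_3$ through an angle $t\le\pi/2$. The unit normals of the two planes move by at most $t\sqrt\theta$, so $\epsilon\le t\sqrt\theta$, while $\hat U_c=e_1\cos t+e_2\sin t$. The leading term is orthogonal to $e_1$, so $\|Q_c\|\ge1-\cos t\gtrsim\epsilon^2/\theta$. At $t=\pi/2$ the inputs are the exact subspaces of a second model whose common direction is orthogonal to $U_c$.

The leading term in Theorem 1 contains $\operatorname{av}(\Delta_i^2)U_c$, which need not average out. Removing this bias requires a different local summary. Section 2 constructs one for networks and derives limit results with no upper bound on $m$. Section 3 treats the Gaussian JIVE model, and Section 4 discusses limitations. The proofs are in the supplementary material.

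### 1.1 Notation

We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{2\to\infty}$ for the largest row norm. The symbols $C^\dagger$, $\operatorname{adj}C$ and $[C]_d$ denote the pseudoinverse, the adjugate and a best rank-$d$ approximation. We put $\Pi_i^\perp=I-\Pi_i$ and $\bar C=\operatorname{av}(C_i)$. For $S,T\subset[n]$, $I_S$ is the coordinate projection and $C_{S,T}=I_SCI_T$.

A matrix is $O(a)$ if its spectral norm is $\lesssim a$. From Section 2 on, implied constants in probabilistic statements may depend on the constant $\kappa$ below. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability along a sequence of models, in which $n$ need not grow.

## 2 Arbitrarily Many Networks with Common and Individual Subspaces

We use the directed COISIE model of Zheng and Tang (2022), with independent layers.

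**Definition 1.** The $n\times n$ matrices $A^{(1)},\dots,A^{(m)}$ have jointly independent Bernoulli entries, with means
$$P^{(i)}=U^{(i)}R^{(i)}V^{(i)\top}.$$
Here $U^{(i)}=[U_c\mid U_s^{(i)}]$ and $V^{(i)}$ have $d_i$ orthonormal columns. We write $E^{(i)}=A^{(i)}-P^{(i)}$.

Each layer brings its own nuisance parameters, as in the problem of Neyman and Scott (1948). We therefore look for a matrix that behaves like $\Pi_i^\perp$ and whose expectation annihilates $U^{(i)}$ exactly.

**Algorithm 1 (determinantal aggregation).** The inputs are the matrices $A^{(i)}$, the ranks, the numbers $\rho,\kappa$ of Assumption 1 below, and a number of splits $B\ge1$.

1. Site $i$ draws $B$ independent pairs of independent uniform sign vectors $\xi,\xi'\in\{\pm1\}^n$. Each pair splits the rows and columns of $A=A^{(i)}$ by sign, giving four blocks. For each block $S\times T$ the site performs steps 2 and 3, with $d=d_i$.
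2. *Pilot.* In each of the other three blocks, set to zero all rows and columns whose sum within that block exceeds $2n\rho$. Call the result $A'$, and put
$$\tilde P=A'_{S,T^c}\big([A'_{S^c,T^c}]_d\big)^\dagger A'_{S^c,T}.$$
Obtain $\Psi$ from $\tilde P^\dagger$ by shrinking each row longer than $4\kappa^2n^{-3/2}\rho^{-1}$ to that length. Let the columns of $F\in\mathbb R^{n\times d}$ be an orthonormal basis of the row space of $\Psi$, padded with zero columns if necessary. Put $Y=\Psi F$.
3. *Block statistic.* With $G=F^\top A_{S,T}Y$, put
$$M_{S,T}=\det(G)\,I_S-A_{S,T}Y\operatorname{adj}(G)F^\top. \tag{2.1}$$
4. The site sends $M^{(i)}=(2B)^{-1}\sum M_{S,T}$, where the sum is over its $4B$ blocks.
5. Output an orthonormal basis $\check U_c$ of the invariant subspace of $\operatorname{av}(M^{(i)})$ belonging to the $d_0$ eigenvalues of smallest real part. If that subspace is not well defined, the output is arbitrary.

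There is one round of communication, and $M^{(i)}$ is described by $O(Bnd_i)$ numbers. A common right subspace is estimated by transposing the data.

Let $\mathcal F_{S,T}$ be generated by the signs and by the entries of $A^{(i)}$ outside $S\times T$. Let $M^0_{S,T}$ be the result of step 3 with $P^{(i)}_{S,T}$ in place of $A_{S,T}$, keeping the same $F$ and $Y$.

**Lemma 1.** *We have $\mathbb E[M_{S,T}\mid\mathcal F_{S,T}]=M^0_{S,T}$ and $M^0_{S,T}U^{(i)}=0$. In particular $\mathbb E[M^{(i)}]U_c=0$.*

This holds however poor the pilot is, and it does not involve the noise variances.

### 2.1 Theoretical results

**Assumption 1.** We have $\theta>0$. For a fixed $\kappa\ge1$, some $\rho\in(0,1]$ and every $i$,
$$d_i\le\kappa,\qquad \|U^{(i)}\|_{2\to\infty},\ \|V^{(i)}\|_{2\to\infty}\le\kappa n^{-1/2},\qquad \max_{k,\ell}P^{(i)}_{k\ell}\le\rho,\qquad\sigma_{d_i}(R^{(i)})\ge n\rho/\kappa.$$

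These are the coherence and conditioning assumptions of Zheng and Tang, for bounded ranks. Their conditions $n\rho\gtrsim\log n$ and $\theta\asymp1$ are omitted. Any valid $\rho,\kappa$ may be used in the algorithm, so the density is needed only up to a constant factor. Our results are stated in terms of
$$\tau=\frac1{\sqrt{n\rho\,\theta}}+\frac1{\theta\sqrt{mn\rho}}+\frac1{\sqrt{mB\theta}}.$$

**Theorem 2.** *There is $c=c(\kappa)\in(0,1)$ with the following property. Suppose Assumption 1 holds, $\tau\le c$, and either $m\to\infty$ or $\tau\to0$. Then*
$$\check U_cW-U_c=\frac1m\sum_{i=1}^mE^{(i)}V^{(i)}(R^{(i)})^{-1}U^{(i)\top}U_c+\check Q,$$
*where, for any deterministic choice of $k\in[n]$,*
$$\|\check Q\|_F=O_P\Big(\frac{\tau}{\sqrt{mn\rho}}\Big),\qquad \|e_k^\top\check Q\|=O_P\Big(\frac\tau{\sqrt{mn^2\rho}}\Big).$$

**Proposition 1.** *In the setting of Theorem 2, $\|\check U_cW-U_c\|_F=O_P((mn\rho)^{-1/2})$. If also $mn\rho\ge\log n$, then*
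$$\|\check U_cW-U_c\|_{2\to\infty}=O_P\Big(\sqrt{\frac{\log n}{mn^2\rho}}\Big).$$

**Remark 2.** The corresponding bounds of Zheng and Tang contain the additional terms $(n\rho)^{-1}$ and $n^{-1/2}(n\rho)^{-1}\log n$, which do not decrease with $m$. Proposition 1 has no such terms. It gives the rate $m^{-1/2}$ even when $n$ and $\rho$ stay fixed, provided $n\rho\theta$ exceeds a large constant.

**Theorem 3.** *Suppose Assumption 1 holds and $\tau\to0$. Let $\Xi^{(i,k)}$ be diagonal with entries $P^{(i)}_{k\ell}(1-P^{(i)}_{k\ell})$, $\ell\in[n]$, and put*
$$\Upsilon^{(k)}=\frac1{m^2}\sum_{i=1}^m(P^{(i)\dagger}U_c)^\top\,\Xi^{(i,k)}\,P^{(i)\dagger}U_c.$$
*If $\sigma_{\min}(\Upsilon^{(k)})\gtrsim(mn^2\rho)^{-1}$, then*
$$(\Upsilon^{(k)})^{-1/2}(\check U_cW-U_c)^\top e_k\rightsquigarrow\mathcal N(0,I_{d_0}).$$

**Remark 3.** The covariance and the nondegeneracy condition are those of Theorem 3 of Zheng and Tang, so the splitting costs no asymptotic variance. With $B=1$, the condition $\tau\to0$ is equivalent to $\theta\min\{m,n\rho\}\to\infty$. When $\theta\asymp1$, it reads $n\rho\to\infty$ and $mB\to\infty$. Bounded $m$ is then covered by letting $B$ grow arbitrarily slowly.

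### 2.2 Related works

The table compares conditions for row-wise normal approximations.

| Result | Individual subspaces | Degree | Number of layers |
|---|---|---|---|
| Zheng and Tang (2022) | allowed, $\theta\asymp1$ | $n\rho\gtrsim\log n$ | $m\log^2m=o(n\rho)$ |
| Xie (2024) | not allowed | $\sqrt m\,n\rho\gg\log n$ | polynomial in $n$ |
| Theorem 3, $B=1$ | allowed, $\theta$ may vanish | $n\rho\theta\to\infty$ | $m\theta\to\infty$, no upper bound |

Xie pools the squared adjacency matrices of undirected layers and can handle sparser layers than we can, but that model has no individual subspaces. Agterberg (2026) determines estimation and inference limits under homoskedastic noise, also without individual subspaces. MacDonald et al. (2022) and Tian et al. (2026) give error bounds in related models with shared and individual latent positions.

Several of our tools come from earlier work.

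- Weighting a perturbation by the unperturbed matrix, as in $J\Delta J$, is the idea of relative perturbation theory; see Jirak and Wahl (2020).
- The fixed-point description of invariant subspaces is due to Stewart (1973). Damle and Sun (2020) use it for row-wise bounds.
- The pilot $\tilde P$ is the block predictor of Owen and Perry (2009). Chernozhukov et al. (2023) use sample splitting for low-rank inference.
- Dereziński and Mahoney (2019) use the unbiasedness of determinants and adjugates to remove inversion bias in distributed Newton methods. Lemma 1 applies that principle to a bordered determinant.

## 3 Integrative Data Analysis

In the Gaussian JIVE model, $A^{(i)}=P^{(i)}+E^{(i)}\in\mathbb R^{n\times n}$, where $P^{(i)}=U^{(i)}R^{(i)}V^{(i)\top}$ and all noise entries are independent $\mathcal N(0,\sigma^2)$. Assume $d_i\le\kappa$ and that the singular values of each $R^{(i)}$ lie in $[\lambda/\kappa,\lambda]$. No coherence condition is imposed. Put $\nu=\sigma\sqrt n/\lambda$.

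We modify Algorithm 1 in three ways. For each split we draw independent Haar orthogonal matrices $O,O'$, run steps 2 and 3 on $OA^{(i)}O'$, and replace $M_{S,T}$ by $O^\top M_{S,T}O$. We do not zero any rows or columns. Finally, we obtain $\Psi$ by projecting $\tilde P^\dagger$ onto the Frobenius ball of radius $4\kappa^2/\lambda$.

**Theorem 4.** *Let $\nu\ge n^{-1/2}$, and define $\tau$ with $\nu^{-2}$ in place of $n\rho$. There is $c=c(\kappa)>0$ such that, if $\tau\le c$ and either $m\to\infty$ or $\tau\to0$, then*
$$\|\check U_cW-U_c\|_F=O_P(\nu/\sqrt m).$$

### 3.1 Related works

In this model $\hat U_c$ is the AJIVE estimator. Yang and Ma (2025) bound its error by a first-order term plus a term of order at least $\nu^2/\theta$. They also prove that an oracle-aided spectral estimator has an error floor of order $\nu^4$, and they ask whether a non-diminishing error is unavoidable. Li and Lyu (2025) show that the second-order term averages out for special loadings, and that for other loadings AJIVE does retain a bias of order $\nu^2$.

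Theorem 4 answers this question negatively for well-conditioned square matrices with $n^{-1/2}\le\nu\le c\sqrt\theta/2$, whatever the orientation of the loadings. In this range $n\theta\ge1$, so $\nu/\sqrt m$ is the order of the minimax lower bound $\nu\{1/m+d_0/(mn\theta)\}^{1/2}$ in Theorem 2 of Yang and Ma. Both AJIVE analyses also assume $\theta\gtrsim\nu^2+\nu\sqrt{\log n/m}$, whereas Theorem 1 needs only $\theta\gtrsim\epsilon^2$.

Song, Yang and Ma (2026) correct the bias of AJIVE for $m=2$ using Gaussian spiked-matrix formulas, and they obtain the minimax spectral-norm rate in that case. For two Gaussian matrices their bound is sharper than ours in $\theta$. It does not cover growing $m$, heteroskedastic noise or row-wise limits.

## 4 Discussion

Theorem 1 is deterministic and allows arbitrary ranks. Theorems 2–4 assume bounded ranks and condition numbers. Their error bounds hold in probability, whereas those of Zheng and Tang have polynomially small failure probability. They also concern directed layers, because Lemma 1 uses independence between rows. An efficient version for undirected graphs remains to be worked out, and we have not studied finite-sample performance numerically.

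# Supplementary Material

## A Proofs of Main Results

### A.1 Proof of Theorem 1

The kernel of $L=\operatorname{av}(\Pi_i^\perp)$ is the span of $U_c$, and its other eigenvalues lie in $[\theta,1]$. The matrices $L,J,\Pi_c,\Pi_s$ commute, and
$$I\preceq J\preceq\theta^{-1/2}I,\quad JU_c=\theta^{-1/2}U_c,\quad JLJ=I-\Pi_c,\quad L^\dagger=J(I-\Pi_c)J=I-\Pi_c+\Pi_sL^\dagger. \tag{A.1}$$
Thus $\operatorname{av}\|\Pi_i^\perp Jx\|^2\le\|x\|^2$. By Cauchy–Schwarz, any matrices $C_i$ satisfy
$$\|J\operatorname{av}(\Pi_i^\perp C_i)\|\le\|\operatorname{av}(C_i^\top C_i)\|^{1/2}. \tag{A.2}$$
If $U$ is orthonormal, $U^\top X=0$ and $\hat U$ is an orthonormal basis of the span of $U+X$, then
$$\hat UW=(U+X)(I+X^\top X)^{-1/2}=(U+X)\big(I+O(\|X\|^2)\big). \tag{A.3}$$
Indeed, the middle expression is an orthonormal basis whose product with $U^\top$ is positive definite.

The next lemma does not require symmetry, so it applies to both estimators.

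**Lemma A.1.** *Let $\Delta$ be any real $n\times n$ matrix with $\eta=\|J\Delta J\|\le1/8$. Put $Z=\Delta U_c$ and $\beta=\|J\Delta JU_c\|=\theta^{-1/2}\|JZ\|$. Then $L-\Delta$ has exactly $d_0$ eigenvalues with real part below $\theta/2$. Their invariant subspace is spanned by $U_c+X$, where $U_c^\top X=0$ and, with $\Lambda=-U_c^\top(Z+\Delta X)$,*
$$X=L^\dagger(Z+\Delta X+X\Lambda)=Z+\Pi_sX+\Delta X+(U_c+X)\Lambda. \tag{A.4}$$
*Moreover $\|J^{-1}X\|\le2\|JZ\|$, $\|X\|\le2\beta$, $\|\Lambda\|\le2\beta\theta$ and $\|X-L^\dagger Z\|\le5\eta\beta$.*

**Bounding $\eta$.** Since $\Pi_i^\perp-\Delta_i$ is idempotent,
$$\Delta_i=\Pi_i^\perp\Delta_i+\Delta_i\Pi_i^\perp-\Delta_i^2. \tag{A.5}$$
Average over $i$ and multiply by $J$ on both sides. By (A.2) the first two terms have norm at most $\epsilon/\sqrt\theta$ each. The last has norm at most $\epsilon^2/\theta$. The other inequalities in (1.2) are immediate.

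**The common subspace.** Apply Lemma A.1 to $L-\Delta=I-\operatorname{av}(\hat\Pi_i)$. Together with (A.3) it gives $\|Q_c\|\lesssim\eta\beta+\beta^2\lesssim\eta\beta$.

Fix $k$ and put $\zeta=\|e_k^\top\bar\Pi\|$ and $\delta=\|e_k^\top\Delta\|$. Since $\Pi_c\Pi_s=0$, the $k$th rows of $\Pi_c$ and $\Pi_s$ have norm at most $\zeta$. The second form of (A.4) and $\|\Lambda\|\le 2\beta\le1/4$ give $\|e_k^\top X\|\lesssim\delta+\beta\zeta$. Subtracting $L^\dagger Z=(I-\Pi_c)Z+\Pi_sL^\dagger Z$ from (A.4) yields
$$X-L^\dagger Z=\Pi_s(X-L^\dagger Z)+(I-\Pi_c)\Delta X+X\Lambda.$$
As $\|\Delta\|\le\eta$, the $k$th row of the right side is $O(\beta(\eta\zeta+\delta))$. The normalization (A.3) contributes $O((\zeta+\|e_k^\top X\|)\beta^2)$, which obeys the same bound.

**The individual subspaces.** Write $U_s=U_s^{(i)}$ and $h=\|\Delta_i\|+\|X\|\le1/2$. By (A.5), $\|\Pi_i\Delta_i\Pi_i\|\le\|\Delta_i\|^2$. Hence
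$$[C_1\mid C_2]:=(U_c+X)^\top\hat\Pi_i[U_c\mid U_s]$$
differs from $[I\mid X^\top U_s]$ by at most $h\|\Delta_i\|\le1/8$ in norm. So $C_1$ is invertible, and $C=C_1^{-1}C_2$ satisfies $\|C\|\le1/2$ and $C=X^\top U_s+O(h^2)$.

In particular $\Omega=\hat U^{(i)\top}\hat U_c$ has rank $d_0$. The Gram matrix of $(I-\hat U_c\hat U_c^\top)\hat U^{(i)}$ is $I-\Omega\Omega^\top$. Its leading eigenspace is $\ker\Omega^\top$, of dimension $d_i-d_0$. Therefore $\hat U_s^{(i)}$ spans exactly those vectors in the range of $\hat\Pi_i$ that are orthogonal to $U_c+X$. The columns of
$$\tilde U=\hat\Pi_i(U_s-U_cC)=U_s+\Delta_iU_s-U_cC-\Delta_iU_cC$$
are such vectors. They form a basis, because $\|U_s^\top\tilde U-I\|\le2\|\Delta_i\|^2\le1/8$.

Applying (A.3) to $\tilde U(U_s^\top\tilde U)^{-1}=U_s+O(h)$ gives $\hat U_s^{(i)}W=\tilde U(I+O(h^2))$. Thus
$$\hat U_s^{(i)}W-U_s=\Delta_iU_s-U_cX^\top U_s+U^{(i)}O(h^2)+\Delta_iO(h).$$
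Replacing $X$ by $L^\dagger Z$ adds a term $U_cO(\eta\beta)$. Since $h\le\|\Delta_i\|+2\beta$, both bounds follow. ∎

### A.2 Proof of Corollary 1

Call a matrix *admissible* if it obeys the two bounds of the corollary. Put $\mathbf T_i=\mathbf T_0^{(i)}+\mathbf T_1^{(i)}$ and $e=\epsilon_0+\epsilon_1$. Then $\|\Delta_i\|=\|\Pi_i^\perp\hat U^{(i)}\|\le e$, so $\eta\le 1/8$ and $\eta\lesssim e/\sqrt\theta$. Also $e^2/\theta\lesssim r$. From
$$\Delta_i=\mathbf T_iU^{(i)\top}+(U^{(i)}+\mathbf T_i)\mathbf T_i^\top$$
we get $\|\Delta_i\|_{2\to\infty}\lesssim\zeta_0+\zeta_1+\zeta_Ue$. Hence $Q_c$ and $Q_s^{(i)}$ are admissible. So is
$$\Delta_iU^{(i)}-\mathbf T_0^{(i)}=\mathbf T_1^{(i)}+(U^{(i)}+\mathbf T_i)\mathbf T_i^\top U^{(i)},$$
because $\|\mathbf T_i^\top U^{(i)}\|\le\epsilon_\star+\epsilon_1\le e$.

It remains to treat $L^\dagger Z-Z=-\Pi_cZ+\Pi_sL^\dagger Z$ and $U_c(L^\dagger Z)^\top U_s^{(i)}$. By (A.5), $\|U_c^\top Z\|\le e^2$. It therefore suffices to show that $\|U_s^{(j)\top}L^\dagger Z\|\lesssim r$ for every $j$. Again by (A.5),
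$$Z=\operatorname{av}\big(\mathbf T_0^{(i)}U^{(i)\top}U_c\big)+\operatorname{av}\big(\Pi_i^\perp\mathbf T_1^{(i)}U^{(i)\top}U_c\big)+O(\epsilon_\star+e^2).$$
The first term contributes at most $2\epsilon_\star/\theta$, since $L^\dagger=I-\Pi_c+L^\dagger\Pi_s$ and $\|\Pi_s\mathbf T_0^{(i)}\|\le\epsilon_\star$. The second contributes at most $\epsilon_1/\sqrt\theta$, by (A.1) and (A.2). The third contributes $O((\epsilon_\star+e^2)/\theta)$. ∎

### A.3 Proof of Theorem 2

Put $\nu=(n\rho)^{-1/2}$ and $\alpha=\nu/\sqrt m$. Then
$$\tau=\nu/\sqrt\theta+\alpha/\theta+(mB\theta)^{-1/2},\qquad n^{-1}\le\nu^2\le\theta.$$
Under either hypothesis of the theorem, $(mB)^{-1/2}\to0$ and $\alpha/\sqrt\theta\le\tau/\sqrt m\to0$.

For a split, write $D=\operatorname{diag}(\xi)$ and $D'=\operatorname{diag}(\xi')$. Vectors $v_k$ in a Euclidean space satisfy $\mathbb E\|\sum\xi_kv_k\|^4\le3(\sum\|v_k\|^2)^2$. Hence, by bounded coherence, every deterministic matrix $C$ satisfies
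$$\mathbb E\|CDU^{(i)}\|_F^4+\mathbb E\|CD'V^{(i)}\|_F^4\lesssim n^{-2}\|C\|_F^4. \tag{A.6}$$
Let $K_i$ be the average of $D\Pi_iD$ over the $B$ splits of layer $i$. Taking $C$ to be a unit row vector gives $\|\mathbb EK_i\|\lesssim1/n$.

**Lemma A.2.** *We have $\Pi_i^\perp-M^{(i)}=K_i+H_i+N_i$, where $H_i$, $N_i$ and a scalar $\varphi_i\ge0$ depend only on layer $i$ and its signs, and satisfy the following.*

*(a) $(K_i+H_i)\Pi_i=0$, $\|H_i\|\lesssim\varphi_i\lesssim1$ and $\mathbb E\varphi_i^2\lesssim\nu^2$.*

*(b) $\mathbb EN_i=0$, and $\mathbb E\|x^\top N_i\|^2\lesssim n^{-1}\nu^2(\|\Pi_i^\perp x\|^2+\nu^2\|x\|^2)$ for deterministic $x$.*

*(c) For all $k$ and all matrices $C$, $\|e_k^\top H_iC\|\lesssim\varphi_i(\|e_k^\top C\|+n^{-1/2}\|C\|)$. Also $\mathbb E\|e_k^\top(N_i-E^{(i)}P^{(i)\dagger})U_c\|^2\lesssim\nu^4/n$.*

*(d) $N_i=N_i'+N_i''$ with $N_i'=(2B)^{-1}\sum E^{(i)}_{S,T}\Phi_{S,T}$, summed over the $4B$ blocks. Each $\Phi_{S,T}$ is $\mathcal F_{S,T}$-measurable, with $\|\Phi_{S,T}\|_{2\to\infty}\lesssim\nu^2n^{-1/2}$. Also $\mathbb EN_i''=0$ and $\mathbb E\|N_i''\|^2\lesssim\nu^2/n$.*

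We will apply Lemma A.1 to
$$\Delta=L-\operatorname{av}(M^{(i)})=\bar K+\bar H+\bar N=\operatorname{av}\big((K_i+H_i)\Pi_i^\perp\big)+\bar N.$$
Then $Z=\Delta U_c=\bar NU_c$ is an average of independent, exactly centered matrices.

**Step 1: weighted variance bounds.** We have $0\preceq J^2-I\preceq\bar\Pi/\theta$ and $L(J^2-I)=\Pi_s$. Consequently
$$\|J-I\|_F^2\le\kappa/\theta,\qquad\|J\|_F^2\le n+\kappa/\theta\lesssim n,\qquad\operatorname{av}\|\Pi_i^\perp J\|^2\le1+\operatorname{tr}\Pi_s\lesssim1. \tag{A.7}$$
By (b) and independence,
$$\mathbb E\|x^\top J\bar N\|^2\lesssim n^{-1}\alpha^2\big(x^\top JLJx+\nu^2\|Jx\|^2\big)\lesssim n^{-1}\alpha^2\|x\|^2.$$
Summing over the rows of a deterministic matrix $C$ gives
$$\mathbb E\|CJ\bar N\|_F^2\lesssim n^{-1}\alpha^2\|C\|_F^2. \tag{A.8}$$
In particular $\|JZ\|=O_P(\alpha)$.

**Step 2: bounding $\eta$.** Let a superscript $\circ$ denote subtraction of the mean. Put $\eta_0=\|J(\mathbb E\Delta)J\|$ and $\eta_1=\|J\Delta^\circ J\|$. Since $\|\mathbb E(K_i+H_i)\|\lesssim\nu$, the transpose of (A.2) gives $\eta_0\lesssim\nu/\sqrt\theta$.

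Second moments of the Frobenius norm add over independent centered matrices. By (A.6)–(A.8), Cauchy–Schwarz and (a),
$$\begin{aligned}
\mathbb E\|J\operatorname{av}(K_i^\circ\Pi_i^\perp)J\|_F^2&\le(mB)^{-1}\max_i\mathbb E\big[\|JDU^{(i)}\|_F^2\,\|J\Pi_i^\perp DU^{(i)}\|_F^2\big]\lesssim(mB)^{-1},\\
\mathbb E\|(J-I)\operatorname{av}(H_i^\circ\Pi_i^\perp)J\|_F^2&\lesssim m^{-1}\nu^2\|J-I\|_F^2\operatorname{av}\|\Pi_i^\perp J\|^2\lesssim\alpha^2/\theta,\\
\mathbb E\|J\bar NJ\|_F^2&\lesssim\alpha^2/\theta.
\end{aligned}$$
The remaining part of $J\Delta^\circ J$ is $\operatorname{av}(H_i^\circ\Pi_i^\perp)J$. By (A.2) it is $O(\nu+\psi)$, where $\psi^2=\operatorname{av}(\varphi_i^2)$.

By (a), $\mathbb E\psi^2\lesssim\nu^2$ and $\operatorname{Var}(\psi^2)\lesssim\alpha^2\to0$. Thus $\psi=O_P(\nu)$, and also $\psi\le O(\nu)+o_P(1)$. It follows that
$$\eta_1=O_P(\tau\sqrt\theta),\qquad\eta=O_P(\tau),\qquad\eta+\psi\le O(\tau)+o_P(1). \tag{A.9}$$
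For small $c$ we have $\eta_0\le1/2$, and $\eta\le1/8$ with probability tending to one. We work on this event. There $\check U_c$ spans $U_c+X$, with $X$ as in Lemma A.1.

**Step 3: bounding $X$.** The deterministic matrix
$$\Theta=\big(I-(I-\Pi_c)J(\mathbb E\Delta)J\big)^{-1}(I-\Pi_c)$$
has norm at most $2$. Moving the term in $\mathbb E\Delta$ to the left in the first form of (A.4) gives
$$X=J\Theta J(Z+\Delta^\circ X+X\Lambda).$$
Put $X_0=J\Theta JZ$. Lemma A.1 implies
$$\|X-X_0\|\le4\theta^{-1/2}\eta_1\|JZ\|+4\eta\|X\|.$$
By (A.7) and (A.8),
$$\mathbb E\|X_0\|_F^2\lesssim\alpha^2,\qquad\mathbb E\|\Pi_s^{1/2}X_0\|_F^2\lesssim\frac{\alpha^2}{n\theta}\le\tau^2\alpha^2,\qquad\mathbb E\|U_c^\top Z\|_F^2\lesssim\frac{\alpha^2}n.$$
Since $4\eta\le1/2$, (A.9) gives first $\|X\|=O_P(\alpha)$ and then $\|X-X_0\|=O_P(\tau\alpha)$. Using $\|\Delta\|\le\eta$, we conclude that
$$\|X\|=O_P(\alpha),\qquad\|\Pi_s^{1/2}X\|+\|\Delta X\|+\|\Lambda\|=O_P(\tau\alpha). \tag{A.10}$$

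**Step 4: the expansion.** The leading term in the theorem is $Z_0=\operatorname{av}(E^{(i)}P^{(i)\dagger}U_c)$. By (b), (c) and independence,
$$\mathbb E\|e_k^\top(Z-Z_0)\|^2\lesssim\nu^2\alpha^2/n\qquad\text{for every }k. \tag{A.11}$$
By (A.4) and (A.10), $\|X-Z\|=O_P(\tau\alpha)$. The normalization (A.3) costs $O_P(\alpha^2)$. Since $\alpha\le\nu\le\tau$ and $d_0\le\kappa$, the Frobenius bound follows.

For the rows, note that $\|e_k^\top\Pi_s^{1/2}\|\le\kappa n^{-1/2}$, and put
$$\omega_k=\|e_k^\top\bar K\|+\psi n^{-1/2}+\|e_k^\top\bar N\|.$$
By (A.4) and (c), simultaneously for all $k$,
$$\|e_k^\top(X-Z)\|\lesssim n^{-1/2}\big(\|\Pi_s^{1/2}X\|+\|\Lambda\|\big)+\omega_k\|X\|+(\psi+\|\Lambda\|)\|e_k^\top X\|. \tag{A.12}$$
For small $c$, (A.9) and (A.10) show that the coefficient of $\|e_k^\top X\|$, including the implied constant, is at most $1/2$ with probability tending to one. On that event (A.12) also holds with $\|e_k^\top Z\|$ in place of $\|e_k^\top X\|$.

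Now fix $k$. By (A.8) with $C=e_k^\top J^{-1}$,
$$\|e_k^\top Z\|\le\|e_k^\top\bar N\|=O_P(\alpha n^{-1/2}).$$
The row $e_k^\top\bar K$ is an average of $mB$ independent vectors of norm $O(n^{-1/2})$ whose means are $O(1/n)$. Hence $\omega_k=O_P(\tau n^{-1/2})$, and (A.12) gives $\|e_k^\top(X-Z)\|=O_P(\tau\alpha n^{-1/2})$. The normalization costs $O_P(\alpha^2n^{-1/2})$ in this row. Together with (A.11), this proves the row bound. ∎

### A.4 Proof of Proposition 1

The Frobenius bound follows from (A.3) and (A.10).

For the uniform bound, label the $4B$ blocks of each layer by split number and signs. Fix a label and condition on the corresponding fields $\mathcal F_{S,T}$ of all layers. Each row of $\operatorname{av}(E^{(i)}_{S,T}\Phi_{S,T})$ is then a sum of independent centered vectors. Their norms are at most $b\lesssim\alpha^2n^{-1/2}$, and their total second moment is at most $v\lesssim\alpha^2/n$.

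By the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6), the norm of such a sum exceeds $t$ with probability at most $(n+1)\exp\{-t^2/(2v+2bt/3)\}$. Take a union bound over rows, integrate in $t$, and average over labels. Since $\alpha^2\log n\le1$, this gives
$$\mathbb E\|\bar N'\|_{2\to\infty}\lesssim\alpha\sqrt{\log n/n}\le n^{-1/2}.$$
By (d), $\|\bar N''\|=O_P(\nu n^{-1/2})$, and by independence $\|\bar N''U_c\|_F=O_P(\alpha n^{-1/2})$. Hence
$$\|Z\|_{2\to\infty}=O_P\big(\alpha\sqrt{\log n/n}\big),\qquad\max_k\omega_k=O_P(n^{-1/2}).$$
Now take the maximum over $k$ in (A.12) and apply (A.3). ∎

### A.5 Proof of Theorem 3

The vector $Z_0^\top e_k$ has covariance $\Upsilon^{(k)}$. It is a sum of the independent centered vectors $m^{-1}E^{(i)}_{k\ell}(P^{(i)\dagger}U_c)^\top e_\ell$, each of norm $O(\alpha^2n^{-1/2})$. Since $\|(\Upsilon^{(k)})^{-1/2}\|\lesssim\sqrt n/\alpha$, the standardized summands are uniformly $O(\alpha)=o(1)$. The Lindeberg–Feller theorem therefore applies. By Theorem 2 the standardized remainder is $O_P(\tau)=o_P(1)$. ∎

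### A.6 Proof of Theorem 4

Put $\rho=(n\nu^2)^{-1}\le1$ and rescale the data so that $\sigma^2=\rho$ and $\lambda=n\rho$. Include $O,O'$ in $\mathcal F_{S,T}$. Given these matrices, the rotated noise has independent $\mathcal N(0,\rho)$ entries, so Lemma 1 holds. In the original coordinates $D=O^\top\operatorname{diag}(\xi)O$, and similarly for $D'$.

The conclusion needs only Steps 1–3 of Section A.3, which use (A.6) and Lemma A.2(a, b). The proofs of these use coherence, row shrinkage and the Bernoulli law at just the following three points.

*The bound (A.6).* For a unit vector $u$, write $Du=au+\sqrt{1-a^2}\,v$, where $a=\sum_k\xi_k(Ou)_k^2$. By invariance, $v$ may be taken uniform on the unit sphere of $u^\perp$. Then
$$\mathbb Ea^4\le3n\sum_k\mathbb E(Ou)_k^8\lesssim n^{-2},\qquad \mathbb E\|Cv\|^4\lesssim n^{-2}\|C\|_F^4.$$
Applying this to each column of $U^{(i)}$ and $V^{(i)}$ gives (A.6).

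*The pilot, Lemma B.1.* The standard Gaussian bound $\mathbb E\|E^{(i)}\|^2\lesssim n\rho$ replaces the trimming argument. The Frobenius ball used in the algorithm is convex, contains $\Psi_*$ and has radius $O(\nu^2)$. Projection onto it preserves rank and support.

*The moment bound (B.2).* Each coordinate of $x^\top E_{S,T}Y$ is conditionally Gaussian, with variance at most $\rho\|x\|^2\|Y\|^2\lesssim\nu^2\|x\|^2/n$.

Thus (A.10) holds, and (A.3) completes the proof. ∎

## B Important Technical Lemmas

### B.1 Proof of Lemma A.1

Let $w\in\mathbb C$ have real part $\theta/2$. The matrix $J(L-wI)J$ is normal. Its eigenvalues are $-w/\theta$ and numbers $1-w/\mu$ with $\mu\ge\theta$, all of modulus at least $1/2$. Hence $L-t\Delta-wI$ is invertible for $t\in[0,1]$. By continuity in $t$, exactly $d_0$ eigenvalues of $L-\Delta$ have real part below $\theta/2$.

Put $z=\|JZ\|=\beta\sqrt\theta$. For real $n\times d_0$ matrices $\tilde X$ with $\|\tilde X\|\le2z$, define
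$$\Lambda(\tilde X)=-\sqrt\theta\,U_c^\top(JZ+J\Delta J\tilde X),\qquad f(\tilde X)=(I-\Pi_c)\big(JZ+J\Delta J\tilde X+J^2\tilde X\Lambda(\tilde X)\big).$$
Then $\|\Lambda(\tilde X)\|\le(1+2\eta)\sqrt\theta z\le\frac54\beta\theta$. Therefore
$$\|f(\tilde X)-(I-\Pi_c)JZ\|\le2\eta z+\tfrac52\beta z\le5\eta z\le z.$$
So $f$ maps the ball into itself, and Brouwer's theorem gives a fixed point $\tilde X$.

Set $X=J\tilde X$. By (A.1) we obtain $U_c^\top X=0$, the first form of (A.4), and all four norm bounds. Multiplying by $L$ gives
$$LX=Z+\Delta X+(U_c+X)\Lambda.$$
Since $LX=X-\Pi_sX$, this is the second form of (A.4). It also says that $(L-\Delta)(U_c+X)=(U_c+X)\Lambda$. As $\|\Lambda\|<\theta/2$, the span of $U_c+X$ is the required invariant subspace. ∎

### B.2 Proof of Lemma 1

We drop the layer index from now on. By construction $\Psi=I_T\Psi I_S$ has rank at most $d$, so $F=I_SF$ and $\Psi=YF^\top$. The bordered determinant formula gives, for all $x,y\in\mathbb R^n$,
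$$x^\top M_{S,T}\,y=\det\Big([F\mid x]^\top[A_{S,T}Y\mid I_Sy]\Big).$$
The matrix on the right is a sum of $n$ matrices of rank at most one, and only the $k$th involves row $k$ of $A_{S,T}$. Its determinant is therefore affine in each row of $A_{S,T}$ separately.

Given $\mathcal F_{S,T}$, these rows are independent and $F,Y$ are fixed. Taking expectations one row at a time replaces $A_{S,T}$ by $P_{S,T}$. If $y$ is in the span of $U$, then the $d+1$ columns of $[P_{S,T}Y\mid I_Sy]$ lie in the span of $I_SU$. That span has dimension at most $d$, so the determinant vanishes. ∎

### B.3 Accuracy of the pilot

**Lemma B.1.** *For one block put $\Psi_*=4I_TP^\dagger I_S$ and*
$$\varphi=n\rho\|\Psi-\Psi_*\|+\|U^\top DU\|+\|V^\top D'V\|.$$
*Then $\varphi\lesssim1$ and $\mathbb E\varphi^2\lesssim\nu^2$.*

*Proof.* The rows of both $\Psi$ and $\Psi_*$ have norm at most $4\kappa^2n^{-3/2}\rho^{-1}$, so $\varphi\lesssim1$. Let
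$$w=(n\rho)^{-1}\max\|A'_{S',T'}-P_{S',T'}\|+\|U^\top DU\|+\|V^\top D'V\|,$$
where the maximum is over the three pilot blocks. We show that $\varphi\lesssim\min\{w,1\}$ and that $\mathbb E\min\{w,1\}^2\lesssim\nu^2$.

For the first claim we may assume that $w$ is below a small constant. The matrices $U^\top I_SU$ and $U^\top I_{S^c}U$ equal $(I\pm U^\top DU)/2$, and similarly for $V$. Since $\|R\|\le n\rho$, all four blocks of $P$ have rank $d$ and nonzero singular values of order $n\rho$. We have
$$P_{S,T}^\dagger=I_TV(V^\top I_TV)^{-1}R^{-1}(U^\top I_SU)^{-1}U^\top I_S=\Psi_*+O(w\nu^2).$$
The same formula for the opposite block shows that $P_{S,T}=P_{S,T^c}P_{S^c,T^c}^\dagger P_{S^c,T}$.

Matrices of equal rank satisfy $\|C_1^\dagger-C_2^\dagger\|\le2\|C_1^\dagger\|\|C_2^\dagger\|\|C_1-C_2\|$ (Wedin, 1973). Apply this, with Weyl's inequality, to $[A'_{S^c,T^c}]_d$ and $P_{S^c,T^c}$. It gives $\|\tilde P-P_{S,T}\|\lesssim wn\rho$, so $\tilde P$ has rank $d$. A second application gives $\|\tilde P^\dagger-\Psi_*\|_F\lesssim w\nu^2$, since the difference has rank at most $2d$. Shrinking the rows is the Frobenius projection onto a convex set containing $\Psi_*$, so it does not increase this distance. Hence $\varphi\lesssim w$.

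For the second claim, (A.6) bounds the second moments of the last two terms of $w$ by $O(1/n)$. For the first term we use Theorem 2.1 of Le, Levina and Vershynin (2017), in the following form. Consider an independent-edge graph on $n'$ vertices with edge probabilities $p_{k\ell}$, and put $q=n'\max p_{k\ell}$. With probability at least $1-1/n'$, deleting the edges incident to any set of at most $10n'/q$ vertices leaves an adjacency matrix within $O(\sqrt q+\sqrt{q'})$ of the original mean matrix. Here $q'$ is the largest remaining degree.

Condition on the signs and view a pilot block as a bipartite graph on $n'=2n$ vertices. Then $q,q'\le2n\rho$ and $10n'/q\ge10/\rho$. By Chernoff's bound, a vertex has degree above $2n\rho$ with probability at most $e^{-n\rho/3}$. By Markov's inequality, more than $10/\rho$ vertices are trimmed with probability at most $n\rho e^{-n\rho/3}\lesssim\nu^2$. So the first term of $w$ is $O(\nu)$ outside an event of probability $O(\nu^2)$. ∎

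### B.4 Proof of Lemma A.2

All the assertions are preserved by averaging over splits, so take $B=1$. Define
$$H=\Pi^\perp-D\Pi D-\tfrac12\sum M^0_{S,T},\qquad N=\tfrac12\sum(M^0_{S,T}-M_{S,T}),$$
with sums over the four blocks. Let $\varphi_i$ be the sum of the four variables $\varphi$ from Lemma B.1. Lemma 1 gives $(K+H)\Pi=0$ and $\mathbb EN=0$.

**Bounding $H$.** Fix a block and put $C=RV^\top\Psi$, so that $P_{S,T}\Psi=I_SUC$. By the definition of $\varphi$,
$$C=4R(V^\top I_TV)R^{-1}U^\top I_S+O(\varphi)=2U^\top I_S+O(\varphi).$$
Since $C=CFF^\top$, it follows that
$$\|(I-FF^\top)I_SU\|\lesssim\varphi. \tag{B.1}$$
The square matrix $\Omega=\sqrt2F^\top I_SU$ thus satisfies $\Omega^\top\Omega=I+O(\varphi)$. Therefore
$$G_0:=F^\top P_{S,T}Y=F^\top I_SUCF=\Omega\Omega^\top+O(\varphi)=I+O(\varphi).$$
As $\varphi\lesssim1$, we get $\det G_0=1+O(\varphi)$ and $\operatorname{adj}G_0=I+O(\varphi)$. Hence
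$$M^0_{S,T}=\det(G_0)I_S-I_SU\,CF\operatorname{adj}(G_0)F^\top=I_S-2I_S\Pi I_S+aI_S+I_SU\,O(\varphi),$$
where $a$ is a scalar with $|a|\lesssim\varphi$. Now
$$\tfrac12\sum(I_S-2I_S\Pi I_S)=\Pi^\perp-D\Pi D.$$
This proves (a) and the first part of (c).

**Decomposing $N$.** Put $\Phi=Y\operatorname{adj}(G_0)F^\top$. Then $\|\Phi\|_{2\to\infty}\lesssim\|Y\|_{2\to\infty}\lesssim\nu^2n^{-1/2}$, and $M^0_{S,T}-M_{S,T}=E_{S,T}\Phi+M''$, where
$$M''=(\det G_0-\det G)I_S+(P_{S,T}Y+E_{S,T}Y)(\operatorname{adj}G-\operatorname{adj}G_0)F^\top.$$
Both $E_{S,T}\Phi$ and $M''$ have conditional mean zero. We set $N''=\frac12\sum M''$.

Let $x$ be $\mathcal F_{S,T}$-measurable. Each coordinate of $x^\top E_{S,T}Y$ is conditionally a sum of independent centered terms. The terms are $O(\nu^2n^{-1/2}\|x\|)$, and their total variance is at most $\rho\|x\|^2\|Y\|^2\lesssim\nu^2\|x\|^2/n$. Since $\nu\le1$, Bernstein's inequality gives, for each fixed $p$,
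$$\mathbb E\big[\|x^\top E_{S,T}Y\|^p\mid\mathcal F_{S,T}\big]^{1/p}\lesssim\nu n^{-1/2}\|x\|. \tag{B.2}$$
Put $\Gamma=G-G_0=F^\top E_{S,T}Y$ and $g=\|\Gamma\|(1+\|\Gamma\|)^{d-1}$. By (B.2), the conditional $L^4$ norms of $g$ and $\|E_{S,T}Y\|_F$ are $O(\nu n^{-1/2})$ and $O(\nu)$ respectively. The differences of determinants and of adjugates in $M''$ are $O(g)$, so
$$\|x^\top M''\|\lesssim g\big(\|x\|+\|x^\top E_{S,T}Y\|\big),\qquad\|e_k^\top M''U_c\|\lesssim g\big(n^{-1/2}+\|e_k^\top E_{S,T}Y\|\big). \tag{B.3}$$
Likewise $\|M''\|\lesssim g(1+\|E_{S,T}Y\|_F)$. Cauchy–Schwarz now proves (d).

**Part (b).** The identity $G\operatorname{adj}G=\det(G)I$ gives $F^\top M_{S,T}=0$, and in the same way $F^\top M^0_{S,T}=0$. Both matrices vanish outside the rows in $S$. So in $x^\top(M^0_{S,T}-M_{S,T})$ we may replace $x$ by $\tilde x=(I-FF^\top)I_Sx$. By (B.2) and the first bound in (B.3), the conditional second moment is then $O(\nu^2\|\tilde x\|^2/n)$. By (B.1),
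$$\|\tilde x\|\lesssim\|\Pi^\perp x\|+\varphi\|x\|.$$
Taking expectations and using Lemma B.1 proves (b).

**Second part of (c).** We have $\Phi=\Psi+O(\varphi\nu^2)$ and $U^\top I_SU_c=\frac12U^\top U_c+O(\varphi)$. Hence
$$\Phi U_c=2I_TP^\dagger U_c+O(\varphi\nu^2),$$
with an $\mathcal F_{S,T}$-measurable error. The main terms sum to $\frac12\sum2E_{S,T}P^\dagger U_c=EP^\dagger U_c$. In row $k$, each error term contributes a second moment $O(\rho\nu^4\,\mathbb E\varphi^2)=O(\nu^4/n)$. By (B.3), each $M''U_c$ contributes $O(\nu^2/n^2)$, which is $O(\nu^4/n)$ because $\nu^2\ge1/n$. ∎
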